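\documentclass[twoside,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\setsep{;\allowbreak\ }
\newcommand\norm[1]{\mathopen\|#1\mathclose\|}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\ve{\varepsilon}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\om{\omega}
\newcommand\Ga{\Gamma}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\rpc}{rpc}
\DeclareMathOperator{\cf}{cf}

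\begin{document}
\title{A non-separable version of Aharoni's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every infinite cardinal $\ka$ we describe a Hilbert generated space $Z(\ka)$ of density $\ka$, a hyperplane of $C(K)$ with $K$ scattered, which is Lipschitz universal for the following spaces of density at most $\ka$: weakly compactly generated spaces, Vašák spaces, and spaces with a norming Markushevich basis.
There is no restriction on $\ka$, whereas $c_0(\Ga)$ fails to contain even the Hilbert space of density $\om_\om$.
We characterise intrinsically the metric spaces that embed uniformly, coarsely, or bi-Lipschitzly into a weakly compactly generated space.
We also show that the embedding theorem does not extend to weakly Lindelöf determined spaces.
\end{abstract}

\maketitle

By a theorem of Israel Aharoni \cite{A}, one small Banach space, $c_0$, contains a bi-Lipschitz copy of every separable metric space.
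Work on a non-separable counterpart has concentrated on the target $c_0(\Ga)$.
Jan Pelant \cite{P} identified the metric spaces that embed into it uniformly as those with the uniform Stone property, and Andrew Swift \cite{S} treated coarse embeddings.
However, J.~Pelant and Vojtěch Rödl \cite{PR} showed that $\ell_p(\om_\om)$, $1\le p<\infty$, does not have this property.
For $\ell_1(\Ga)$ the cardinal $\om_\om$ is the exact threshold \cite{AKR}.
Petr Hájek, Michal Johanis, and Thomas Schlumprecht \cite{HJS} found the same threshold for the spaces $L_p(\mu)$ and for a class of Banach lattices.
They also proved that no space of non-trivial cotype and density at least $\om_\om$ embeds into $c_0(\Ga)$.
So from $\om_\om$ on this target is too small for the most basic spaces, and we know of no earlier replacement for it.

The purpose of this paper is to supply one.
Let $A(\Ga)=\Ga\cup\{\infty\}$ be the one-point compactification of a discrete set $\Ga$ and put
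\[
Z(\Ga)=\Bigl(\,\bigoplus_{m=1}^\infty C\bigl(A(\Ga)^m\bigr)\Bigr)_{c_0}.
\]
For $\Ga$ infinite each summand is Lipschitz isomorphic to $c_0(\Ga)$, see \cite{DGZ}.
Our main result, Theorem~\ref{t:main}, states that every Vašák (i.e.\ weakly countably determined) space and every space with a $1$-norming Markushevich basis embeds into $Z(\ka)$ with distortion at most $12$, where $\ka$ is its density.
This covers all reflexive and all weakly compactly generated (WCG) spaces, of any density.

Two consequences contrast with the linear theory.
First, in every density there is a Lipschitz universal WCG space, while a linearly universal one does not exist if $\ka=\om_1$ or $\ka^\om=\ka$ \cite{AB}.
Second, the classes of Hilbert generated, WCG, weakly $K$-analytic, and Vašák spaces are all different (see \cite{FGMZ}), and none of them is comparable with the class of spaces with a norming M-basis (see \cite{H}, and consider $\ell_1(\om_1)$).
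Yet up to bi-Lipschitz equivalence all five classes contain exactly the same metric spaces.
Theorem~\ref{t:metric} describes these metric spaces by a weakening of the uniform Stone property.
For normed linear spaces it does not matter which type of embedding is used, nor whether we embed the space or only its ball (Theorem~\ref{t:normed}).

As a by-product we estimate the point character of all these spaces (Theorem~\ref{t:rpc}), which gives a positive answer to \cite[Problem~30]{HJS}.
Finally, Theorem~\ref{t:WLD} shows that the main result fails for the next class in the usual hierarchy, the weakly Lindelöf determined (WLD) spaces.
The same example answers a question of Tommaso Russo and Jacopo Somaglia \cite{RS} on norming M-bases.

We start by fixing the notation.
Banach spaces are real, and $B(x,r)$ is the closed ball in a metric space $(M,\rho)$.
Uniform, coarse, and bi-Lipschitz embeddings are understood as in \cite{HJS}.
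We write $[m]=\{1,\dotsc,m\}$.
For $t\in A(\Ga)^m$ and $I\subset[m]$ let $t^I$ be obtained from $t$ by replacing the coordinates in $I$ by $\infty$, and let $I(t)=\{i\setsep t_i=\infty\}$.
We write $s\preceq t$ if $s=t^I$ for some $I$.
The mappings $t\mapsto t^I$ are continuous and the sets $\{t\setsep s\preceq t\}$ are clopen.

Let $\Ga$ be infinite and let $K_\Ga$ be the one-point compactification of the topological sum of the spaces $A(\Ga)^m$, $m\in\N$.
Then $K_\Ga^{(\om+1)}=\emptyset$ and $Z(\Ga)$ is a hyperplane of $C(K_\Ga)$.
In particular, $Z(\Ga)$ is a $c_0$-saturated Asplund space.

\begin{fact}\label{f:Z}
Let $\Ga$ be an infinite set and $\ka$ an infinite cardinal.
\begin{enumerate}[(a)]
\item $Z(\Ga)$ is Hilbert generated, it has a $1$-norming M-basis, and $\dens Z(\Ga)=\card\Ga$.
\item The $c_0$-sum of any sequence of spaces $C(A(\Ga)^{m_n})$ is isometric to a subspace of $Z(\Ga)$.
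Hence so is the $c_0$-sum of countably many copies of $Z(\Ga)$.
\item Every subset of $Z(\Ga)$ of density at most $\ka$ is isometric to a subset of $Z(\ka)$.
\end{enumerate}
\end{fact}
\begin{proof}
(a)
For $s\in A(\Ga)^m$ let $\chi_s$ be the indicator of $\{t\setsep s\preceq t\}$.
These functions span a unital algebra separating points, so they are linearly dense in $C(A(\Ga)^m)$.
Each $t$ has at most $2^m$ predecessors, and so $\norm{\sum a_s\chi_s}\le2^{m/2}(\sum a_s^2)^{1/2}$.
Thus $Z(\Ga)$ contains a dense continuous linear image of a Hilbert space.
The functionals $\sum_{t\preceq s}(-1)^{\card I(t)-\card I(s)}\de_t$ are biorthogonal to the $\chi_s$, and their span contains all the Dirac measures.
Taking all $m$ together we obtain a $1$-norming M-basis of cardinality $\card\Ga$.

(b)
If $m\le m'$, then $C(A(\Ga)^m)$ embeds isometrically into $C(A(\Ga)^{m'})$.
Choose pairwise distinct $m'_n\ge m_n$.

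(c)
The set lies in the closed span of the functions $\chi_s$, $s\in A(\Ga_0)^m$, $m\in\N$, for some infinite $\Ga_0\subset\Ga$ with $\card\Ga_0\le\ka$.
This span is isometric to $Z(\Ga_0)$ via the retraction of $A(\Ga)$ that sends $\Ga\setminus\Ga_0$ to $\infty$.
For the same reason $Z(\Ga_0)$ is isometric to a subspace of $Z(\ka)$.
\end{proof}

The following notion will take the place of point-finite coverings.

\begin{definition}
Let $N$ be a metric space, $m\in\N$, $\la\colon N\to\Ga^m$, and $r,R>0$.
For $s\in A(\Ga)^m$ put $N[s]=\{y\in N\setsep s\preceq\la(y)\}$.
We call $s$ an \emph{$r$-root} of $\la$ if $s\in\overline{\la(S)}$ for some $S\subset N$ with $\diam S\le r$.
The mapping $\la$ is an \emph{$(r,R)$-code} on $N$ if $\diam N[s]\le R$ for every $r$-root $s$.

A metric space has \emph{property $\Delta(r,R)$} if it is a union of countably many subsets, each of which carries an $(r,R)$-code (with its own $m$).
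\end{definition}

Explicitly, $s\in\overline{\la(S)}$ means that for every finite $F\subset\Ga$ there is $x\in S\cap N[s]$ with $\la(x)_i\notin F$ for all $i\in I(s)$.
So $s$ is the root of a $\Delta$-system of labels of points of $S$.
Enlarging $\Ga$ does not affect the definition.
If $m=1$ and $\diam N>R$, then a code is a partition of $N$ into sets of diameter at most $R$, only finitely many of which meet any given set of diameter at most $r$.
Thus codes with $m=1$ lead back to the uniform Stone property.
The essential point is that $m$ may be unbounded.

Property $\Delta(r,R)$ passes to subsets and to countable unions, and it is preserved if we decrease $r$ or increase $R$.
It can also be pulled back:

\begin{fact}\label{f:pull}
Let $g\colon(M,\rho)\to(M',\rho')$ be such that $\rho(x,y)\le r$ implies $\rho'(g(x),g(y))\le r'$, and $\rho'(g(x),g(y))\le R'$ implies $\rho(x,y)\le R$.
If $M'$ has $\Delta(r',R')$, then $M$ has $\Delta(r,R)$.
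\end{fact}
\begin{proof}
Let $\la'$ be an $(r',R')$-code on $N'\subset M'$ and put $N=g^{-1}(N')$, $\la=\la'\circ g$.
Every $r$-root $s$ of $\la$ is an $r'$-root of $\la'$, and $g(N[s])\subset N'[s]$.
\end{proof}

The next lemma turns codes into mappings.
The cut-off by the distance to the earlier pieces is the device of I.~Aharoni \cite{A} and Patrice Assouad \cite{As}.
The new ingredient is the family $w_t$, which replaces the distance functions from single points and depends continuously on $t$.

\begin{lemma}\label{l:scale}
Let $M$ have $\Delta(r,R)$, where $r\le R$, and let $x_0\in M$.
Then there is a $1$-Lipschitz mapping $\Phi\colon M\to Z(\Ga)$, for some infinite $\Ga$, such that $\norm{\Phi(x)}\le\frac r4$ for all $x\in M$, $\Phi=0$ on $B(x_0,\frac r4)$, and
\[
\norm{\Phi(u)-\Phi(v)}\ge\tfrac r4\qquad\text{whenever}\qquad\rho(u,v)\ge R+\tfrac34r.
\]
\end{lemma}
\begin{proof}
Let $M=\bigcup_{n=1}^\infty N_n$ with $(r,R)$-codes $\la_n\colon N_n\to\Ga^{m_n}$, and put $h=\frac r4$.
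For $x\in M$ and $\theta>0$ set
\[
W_n(x,\theta)=\Bigl\{t\in A(\Ga)^{m_n}\setsep s\preceq t\text{ for some }s\in\overline{\la_n\bigl(N_n\cap B(x,\theta)\bigr)}\Bigr\}.
\]
This set is open, being a union of the sets $\{t\setsep s\preceq t\}$.
It is also closed, being the union of the preimages of a closed set under the finitely many mappings $t\mapsto t^I$.
Define $w_{n,t}(x)=\inf\{\theta>0\setsep t\in W_n(x,\theta)\}\in[0,+\infty]$.
The sets $W_n(x,\theta)$ are clopen and increase with $\theta$, so $t\mapsto w_{n,t}(x)$ is continuous.
Since $W_n(x,\theta)\subset W_n(x',\theta+\rho(x,x'))$, we also have $w_{n,t}(x')\le w_{n,t}(x)+\rho(x,x')$.
Put
\[
\varphi_{n,t}(x)=\min\Bigl\{h,\ \bigl(2h-w_{n,t}(x)\bigr)^+,\ \dist(x,N_1\cup\dotsb\cup N_{n-1}),\ \bigl(\rho(x,x_0)-h\bigr)^+\Bigr\},
\]
where $\dist(x,\emptyset)=+\infty$.
This function is $1$-Lipschitz in $x$ and continuous in $t$, and it vanishes if $x\in N_k$ for some $k<n$.
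So the functions $\varphi_{n,t}$ are the coordinates of a $1$-Lipschitz mapping $\Phi$ into the $c_0$-sum of the spaces $C(A(\Ga)^{m_n})$.
By Fact~\ref{f:Z}(b) we may regard this sum as a subspace of $Z(\Ga)$.
The first two properties of $\Phi$ are clear.

Let $\rho(u,v)\ge R+3h$.
Since $R\ge4h$, we may assume that $\rho(u,x_0)\ge2h$.
Let $n$ be the first index with $\dist(u,N_n)<h$, choose $y\in N_n$ with $\rho(u,y)<h$, and put $t=\la_n(y)$.
Then $w_{n,t}(u)<h$, and hence $\varphi_{n,t}(u)=h$.
Suppose that $\varphi_{n,t}(v)>0$.
Then there is $s\preceq t$ in the closure of $\la_n(N_n\cap B(v,2h))$.
This $s$ is an $r$-root, and $N_n[s]$ contains both $y$ and a point of $B(v,2h)$.
Thus $\rho(u,v)<h+R+2h$, a contradiction.
So $\varphi_{n,t}(v)=0$.
\end{proof}

\begin{lemma}\label{l:scales}
Let $M$ be a metric space and $\ka\ge\dens M$ an infinite cardinal.
\begin{enumerate}[(a)]
\item If for every $R>0$ there is $r>0$ such that $M$ has $\Delta(r,R)$, then $M$ embeds uniformly into $Z(\ka)$.
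\item If for every $r>0$ there is $R>0$ such that $M$ has $\Delta(r,R)$, then $M$ embeds coarsely into $Z(\ka)$.
\item If $C\ge1$ and $M$ has $\Delta(r,Cr)$ for every $r>0$, then for every $L>4C+3$ there is $\Phi\colon M\to Z(\ka)$ with
$\frac1L\rho(u,v)\le\norm{\Phi(u)-\Phi(v)}\le\rho(u,v)$ for all $u,v\in M$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose pairs $r_j\le R_j$ such that $M$ has $\Delta(r_j,R_j)$.
In (a) take $R_j=\frac1j$ and in (b) take $r_j=j$, where $j\in\N$.
In (c) take $r_j=q^j$ and $R_j=Cq^j$, where $j\in\Z$ and $q=L/(4C+3)$.
Let $\Phi_j$ be given by Lemma~\ref{l:scale}, with a common $x_0$ and a common $\Ga$.
We have $\norm{\Phi_j(x)}\le r_j/4$, and $\Phi_j(x)=0$ if $r_j\ge4\rho(x,x_0)$.
So $\Phi=(\Phi_j)_j$ is a $1$-Lipschitz mapping into a $c_0$-sum of copies of $Z(\Ga)$.
By Fact~\ref{f:Z} we may assume that it maps into $Z(\ka)$.

Now $\norm{\Phi(u)-\Phi(v)}\ge r_j/4$ whenever $\rho(u,v)\ge R_j+\frac34r_j$, which proves (a) and (b).
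In (c), given $u\ne v$, use the $j$ with $(C+\frac34)q^j\le\rho(u,v)<(C+\frac34)q^{j+1}$.
\end{proof}

It remains to find codes on Banach spaces.
One linear hypothesis covers all the classes mentioned above.

\begin{definition}\label{d:sV}
A Banach space $X$ is \emph{semi-Vašák} if there are a linearly dense family $\{e_\ga\}_{\ga\in\Ga}$ in $X$, sets $\Ga_j\subset\Ga$, $j\in\N$, and a set $D\subset B_{X^*}$ with the following properties:
\begin{itemize}
\item $\norm x=\sup_{f\in D}f(x)$ for every $x\in X$;
\item for every $f\in D$, $\de>0$, and $\ga\in\Ga$ there is $j\in\N$ such that $\ga\in\Ga_j$ and the set $\{\beta\in\Ga_j\setsep|f(e_\beta)|>\de\}$ is finite.
\end{itemize}
\end{definition}

By \cite[Theorem~3]{FGMZ} the Vašák spaces are exactly those for which this holds with $D=B_{X^*}$.
For WCG spaces one can even take $\Ga_1=\Ga$.
A space with a $1$-norming M-basis is semi-Vašák: take $\Ga_1=\Ga$ and let $D$ be the unit ball of the span of the coordinate functionals.
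Any norming M-basis becomes $1$-norming in an equivalent norm.

\begin{lemma}\label{l:linear}
Let $X\ne\{0\}$ be semi-Vašák and $\ve>0$.
Then $X$ is a union of countably many sets $N$, each equipped with $m\in\N$, numbers $a_1,\dotsc,a_m$, and a mapping $\la\colon N\to\Ga^m$, such that the following holds.
For $y\in N$ and $J\subset[m]$ write $y_J=\sum_{i\in J}a_ie_{\la(y)_i}$.
\begin{enumerate}[(i)]
\item For every $y\in N$ the coordinates of $\la(y)$ are distinct and $\norm{y-y_{[m]}}\le\ve$.
\item If $S\subset N$, $s\in\overline{\la(S)}$, and $I=I(s)$, then for every $y\in N$ and $J\subset[m]$
\[
\norm{y_I}\le\diam S+5\ve\qquad\text{and}\qquad\norm{y_{J\setminus I}}\le\norm{y_J}+4\ve.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For each $y\in X$ choose $m$, rational numbers $a_1,\dotsc,a_m$, and $\la(y)\in\Ga^m$ satisfying (i).
Put $\de=\ve/(1+\sum|a_i|)$.
For $J\subset[m]$ choose $f^y_J\in D$ with $f^y_J(y_J)\ge\norm{y_J}-\ve$.
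For $i\in[m]$ and $J\subset[m]$ choose $j(i,J)\in\N$ such that $\la(y)_i\in\Ga_{j(i,J)}$ and the set
\[
F^y_{i,J}=\bigl\{\beta\in\Ga_{j(i,J)}\setsep|f^y_J(e_\beta)|>\de\bigr\}
\]
is finite.
Place two points in the same set $N$ if they have the same $m$, the same $a_i$, the same indices $j(i,J)$, and the same integer parts of the numbers $\norm{y_J}/\ve$.
This gives countably many sets.
Within each of them $\norm{y_J}\le\norm{z_J}+\ve$ for all $y$, $z$, and $J$.

To prove (ii) pick $u\in S\cap N[s]$.
Then pick $v\in S\cap N[s]$ such that for $i\in I$ the coordinate $\la(v)_i$ avoids all the sets $F^u_{i,J}$.
Since $\la(v)_i\in\Ga_{j(i,J)}$, it follows that $|f^u_J(v_{I'})|\le\ve$ for all $J\subset[m]$ and $I'\subset I$.
Moreover, $u_{J\setminus I}=v_{J\setminus I}$ for every $J$.
Therefore
\[
\norm{u_I}-2\ve\le f^u_I(u_I-v_I)=f^u_I(u_{[m]}-v_{[m]})\le\diam S+2\ve
\]
and
\[
\norm{u_{J\setminus I}}-2\ve\le f^u_{J\setminus I}(u_{J\setminus I}+v_{J\cap I})=f^u_{J\setminus I}(v_J)\le\norm{v_J}.
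\]
Replacing $u$ and $v$ by $y$ costs $\ve$ in the first inequality and $2\ve$ in the second.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{t:main}
Let $X$ be a semi-Vašák space, for example a WCG space, a Vašák space, or a space with a $1$-norming M-basis.
Then $X$ has $\Delta(r,R)$ whenever $R>2r>0$.
Consequently, if $\ka\ge\dens X$ is an infinite cardinal, then there is $\Phi\colon X\to Z(\ka)$ such that
\[
\tfrac1{12}\norm{x-y}\le\norm{\Phi(x)-\Phi(y)}\le\norm{x-y}\qquad\text{for all $x,y\in X$.}
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l:linear} with $\ve=(R-2r)/12$ and consider one of the sets $N$.
Let $s$ be an $r$-root of $\la$ and $I=I(s)$.
If $y,z\in N[s]$, then $y_{[m]\setminus I}=z_{[m]\setminus I}$, and so
\[
\norm{y-z}\le2\ve+\norm{y_I}+\norm{z_I}\le2r+12\ve=R.
\]
Thus $\la$ is an $(r,R)$-code.
The embedding is given by Lemma~\ref{l:scales}(c) with $C=2.1$.
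\end{proof}

The proof works with any constant larger than $11$ in place of $12$.
Together with Fact~\ref{f:Z}(a) we obtain:

\begin{corollary}
Let $\ka$ be an infinite cardinal.
Each of the following classes has a member of density $\ka$, namely $Z(\ka)$, into which all its members of density at most $\ka$ embed bi-Lipschitzly:
Hilbert generated spaces, WCG spaces, weakly $K$-analytic spaces, Vašák spaces, and spaces with a norming M-basis.
\end{corollary}

For $\ka\ge\om_\om$ the height of $K_\ka$ cannot be lowered.
Indeed, if $K^{(\om)}=\emptyset$, then $C(K)$ is Lipschitz isomorphic to some $c_0(\Ga)$ \cite{DGZ}, and so it contains no uniform copy of $\ell_2(\om_\om)$ \cite{PR}.

The next theorem is an analogue of the characterisations of J.~Pelant and A.~Swift.

\begin{theorem}\label{t:metric}
Let $M$ be a metric space and $\ka\ge\dens M$ an infinite cardinal.
The following statements are equivalent:
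\begin{enumerate}[(i)]
\item $M$ embeds uniformly into a WCG space.
\item $M$ embeds uniformly into a Vašák space.
\item $M$ embeds uniformly into a space with a norming M-basis.
\item $M$ embeds uniformly into $Z(\ka)$.
\item For every $R>0$ there is $r>0$ such that $M$ has $\Delta(r,R)$.
\end{enumerate}
The same holds for coarse embeddings if (v) is replaced by ``for every $r>0$ there is $R>0$ such that $M$ has $\Delta(r,R)$''.
It holds for bi-Lipschitz embeddings if (v) is replaced by ``there is $C\ge1$ such that $M$ has $\Delta(r,Cr)$ for every $r>0$''.
\end{theorem}
\begin{proof}
Fact~\ref{f:Z}(a) gives (iv)$\Rightarrow$(i) and (iv)$\Rightarrow$(iii), and (i)$\Rightarrow$(ii) is clear.
By Theorem~\ref{t:main} the target in (ii) or (iii), suitably renormed, has $\Delta(r',3r')$ for every $r'>0$.
So the relevant form of (v) follows from Fact~\ref{f:pull}.
Finally, (v)$\Rightarrow$(iv) is Lemma~\ref{l:scales}.
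\end{proof}

To pass from the unit ball to the whole space we follow the doubling scheme of \cite[Theorem~13]{HJS}.
Here it is not enough to subdivide each large cell separately, because the finer labels must remain comparable when the coarse label moves.
We therefore attach a finer label to every root below the coarse label.

\begin{theorem}\label{t:ball}
Let $X$ be a normed linear space and $r>0$.
If $B_X$ has $\Delta(r,\frac12)$, then so does $X$.
\end{theorem}
\begin{proof}
Since $X=\bigcup_n2^nB_X$, it suffices to show that if $E\subset X$ has $\Delta(r,\frac12)$, then so does $2E$.
By homogeneity $2E$ has $\Delta(2r,1)$, and hence $\Delta(r,1)$.
So we only need to show that a set $N\subset X$ with an $(r,1)$-code $\la\colon N\to\Ga^m$ has $\Delta(r,\frac12)$.

Write $B_X=\bigcup_{j=1}^\infty P_j$, where $P_j$ carries an $(r,\frac12)$-code $\mu_j$.
For each $r$-root $s$ of $\la$ fix $c_s\in N[s]$; then $N[s]-c_s\subset B_X$.
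Let $y\in N$ and $I\subset[m]$.
If $\la(y)^I$ is an $r$-root, choose $j(y,I)\in\N$ such that $y-c_{\la(y)^I}\in P_{j(y,I)}$.
Otherwise put $j(y,I)=0$.
There are countably many possibilities for the function $j(y,\cdot)$.
So it is enough to find a code on a set $N'\subset N$ on which $j(y,I)=j(I)$ does not depend on $y$.
Let $\la'(y)$ be the concatenation of $\la(y)$ with the blocks
\[
\mu_{j(I)}\bigl(y-c_{\la(y)^I}\bigr),\qquad I\subset[m],\ j(I)\ne0,
\]
taken in a fixed order.

Suppose that $s'\in\overline{\la'(S)}$, where $S\subset N'$ and $\diam S\le r$.
We may assume that $S\subset N'[s']$.
The first block $s$ of $s'$ is an $r$-root of $\la$.
Put $I=I(s)$.
Every $y\in N'[s']$ satisfies $\la(y)^I=s$.
Hence $j(I)\ne0$, and for these $y$ the block of $\la'(y)$ indexed by $I$ is $\mu_{j(I)}(y-c_s)$.
So the corresponding block $s''$ of $s'$ is an $r$-root of $\mu_{j(I)}$, as witnessed by $S-c_s$, and $N'[s']-c_s\subset P_{j(I)}[s'']$.
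Thus $\diam N'[s']\le\frac12$.
\end{proof}

\begin{theorem}\label{t:normed}
Let $X$ be a normed linear space and $\ka\ge\dens X$ an infinite cardinal.
The following statements are equivalent:
\begin{enumerate}[(i)]
\item $X$ has $\Delta(r,R)$ for some $r,R>0$.
\item $X$ embeds bi-Lipschitzly into $Z(\ka)$.
\item $X$ embeds uniformly or coarsely into a Vašák space.
\item $X$ embeds uniformly or coarsely into a space with a norming M-basis.
\item $B_X$ embeds uniformly into a Vašák space or into a space with a norming M-basis.
\end{enumerate}
\end{theorem}
\begin{proof}
By homogeneity (i) implies that for some $C\ge1$ the space $X$ has $\Delta(r,Cr)$ for all $r>0$.
So (i)$\Rightarrow$(ii) follows from Lemma~\ref{l:scales}(c).
By Fact~\ref{f:Z}(a), (ii) implies (iii), (iv), and (v).
Each of (iii) and (iv) implies (i) by Theorem~\ref{t:metric}.
Finally, (v)$\Rightarrow$(i) follows from Theorems~\ref{t:metric} and~\ref{t:ball}.
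\end{proof}

We now return to the point character.
A covering of $X$ is uniform if for some $r>0$ every open ball of radius $r$ lies in one of its members.
For a normed linear space $X$ and an infinite cardinal $\nu$, the inequality $\rpc X\le\nu$ means that $X$ has a uniform covering by sets of uniformly bounded diameters such that every point lies in fewer than $\nu$ of them.
By \cite[Lemma~12]{HJS} it suffices that the covering is a union of at most $\cf\nu$ collections, each of which has the latter property.
Further, $\rpc X\le\om$ if and only if $X$ embeds bi-Lipschitzly into some $c_0(\Ga)$ \cite[Theorem~14]{HJS}.
In place of the combinatorics of \cite{AKR} we use the easy half of a theorem of Kazimierz Kuratowski \cite{Ku}.

\begin{lemma}\label{l:Kur}
Let $\card\Ga\le\om_{\al+n}$, $n\in\N_0$.
There is a mapping $\Psi$ assigning to each $(n+1)$-element subset of $\Ga$ a subset of cardinality less than $\om_\al$, such that every $(n+2)$-element set $H\subset\Ga$ has a member $h\in\Psi(H\setminus\{h\})$.
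\end{lemma}
\begin{proof}
Well-order $\Ga$ in type at most $\om_{\al+n}$.
For $n=0$ let $\Psi(\{\ga\})$ be the set of predecessors of $\ga$.
For $n>0$ take by induction a mapping $\Psi_\ga$ on the set of predecessors of each $\ga$, and put $\Psi(G)=\Psi_{\max G}(G\setminus\{\max G\})$.
\end{proof}

\begin{theorem}\label{t:rpc}
Let $X$ be a normed linear space satisfying the conditions of Theorem~\ref{t:normed}, and let $\dens X=\om_{\al+n}$, where $\al$ is $0$ or a limit ordinal and $n\in\N_0$.
Then $\rpc X\le\om_\al$.
In particular, for $\dens X<\om_\om$ the conditions of Theorem~\ref{t:normed} are equivalent to bi-Lipschitz embeddability into $c_0(\Ga)$.
\end{theorem}
\begin{proof}
The cardinal $\rpc$ does not increase under uniform embeddings \cite[Fact~10]{HJS}.
So we may assume that $X=Z(\om_{\al+n})$, which is semi-Vašák with $\card\Ga=\om_{\al+n}$.
Take $\Psi$ from Lemma~\ref{l:Kur} and apply Lemma~\ref{l:linear} with $\ve=1$.
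We can split the resulting sets further, into at most $\cf\om_\al$ sets in total, so that each of them, again denoted by $N$, has the following property.
There are a regular infinite cardinal $\mu\le\om_\al$ and, for every $(n+2)$-element set $H\subset[m]$, an index $h(H)\in H$, such that for all $y\in N$
\begin{equation}\label{e:Kur}
\la(y)_{h(H)}\in\Psi\bigl(\{\la(y)_i\setsep i\in H\setminus\{h(H)\}\}\bigr)
\end{equation}
and the set on the right has cardinality less than $\mu$.

Call $I\subset[m]$ \emph{critical} if there is a family $(x_\xi)_{\xi<\mu}$ in $N$ of diameter at most $2$ such that $\xi\mapsto\la(x_\xi)_i$ is one-to-one for $i\in I$ and constant for $i\notin I$.
Then Lemma~\ref{l:linear}(ii) applies to $I$.
Moreover, \eqref{e:Kur} shows that $H\cap I\ne\{h(H)\}$ for every $H$.
Let $I^*$ be the union of all critical sets, and write $I^*=I_1\cup\dotsb\cup I_l$ with critical $I_p$ and with $l$ minimal.
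Each $I_p$ contains a point $h_p$ that lies in none of the others.
If $l\ge n+2$, then $H=\{h_1,\dotsc,h_{n+2}\}$ satisfies $H\cap I_p=\{h(H)\}$ for some $p$, which is impossible.
Hence $l\le n+1$.
By Lemma~\ref{l:linear}(ii), for every $y\in N$
\[
\norm{y_{I^*}}\le\sum_{p=1}^l\bigl\|y_{I_p\setminus(I_1\cup\dotsb\cup I_{p-1})}\bigr\|\le(n+1)(7+4n).
\]
So the sets $N[s]$ with $I(s)=I^*$, which we call cells, partition $N$, and their diameters are bounded by a number that depends only on $n$.

A ball of radius $1$ meets fewer than $\mu$ cells.
Otherwise it contains $\mu$ points from distinct cells.
Since $\mu$ is regular, on some $\mu$ of these points each coordinate of $\la$ is constant or one-to-one.
The one-to-one coordinates form a critical set, so they lie in $I^*$.
But then these points all lie in one cell, a contradiction.
Thus the open $1$-neighbourhoods of the cells of all the sets $N$ form a covering to which \cite[Lemma~12]{HJS} applies.
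The last statement follows, since $c_0(\Ga)$ is WCG.
\end{proof}

If in addition $X$ is infinite-dimensional and of non-trivial cotype, then $\rpc X=\om_\al$; for $\al>0$ the lower bound is \cite[Theorem~19]{HJS}.

It remains to show where the main theorem stops.
We use interlacing tuples of ordinals, an idea which goes back to \cite{PHK} and to Nigel Kalton \cite{Ka}.

\begin{lemma}\label{l:inter}
Let the set of increasing $m$-tuples of countable ordinals be partitioned into sets $N_j$, $j\in\N$, and let $\la_j\colon N_j\to\Ga^{m_j}$.
Then there are $j\in\N$, $s\in A(\Ga)^{m_j}$, and tuples $b,a^1,a^2,\dotsc\in N_j[s]$ such that
\begin{enumerate}[(i)]
\item $a^k_i$ increases with $(i,k)$ in the lexicographic order, and $b_1$ exceeds all the $a^k_i$;
\item for each $p\in I(s)$ the points $\la_j(a^k)_p$, $k\in\N$, are pairwise distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
By downward recursion on the length we assign to every increasing tuple $a$ of length at most $m$ an index $j(a)$ and a point $s(a)\in A(\Ga)^{m_{j(a)}}$.
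For length $m$ these are given by $a\in N_{j(a)}$ and $s(a)=\la_{j(a)}(a)$.
For a shorter $a$ choose an uncountable set $E(a)$ of ordinals above $a$ such that, for $\xi\in E(a)$, the index $j(a,\xi)$ has a constant value $j(a)$, and each coordinate of $s(a,\xi)$ is either constant or one-to-one with values in $\Ga$.
Let $s(a)$ have the constant value in the coordinates of the first kind and $\infty$ in those of the second kind.
Then $s(a)\preceq s(a,\xi)$ for $\xi\in E(a)$.
Put $j=j(\emptyset)$ and $s=s(\emptyset)$.

Choose $a^k_i\in E(a^k_1,\dotsc,a^k_{i-1})$ by recursion on $(i,k)$ in the lexicographic order, subject to two requirements.
The ordinal $a^k_i$ must exceed all the earlier choices.
Also, the coordinates of the second kind of $s(a^k_1,\dotsc,a^k_i)$ must differ from all coordinates of the points $s(a^l_1,\dotsc,a^l_{i'})$ obtained earlier.
These requirements exclude only countably many ordinals.
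If $p\in I(s)$, then $\la_j(a^k)_p$ first appears as a coordinate of the second kind at some step $(i,k)$, and at that step it is new.
This gives (ii).
Finally, choose $b_i\in E(b_1,\dotsc,b_{i-1})$ with $b_1$ large enough.
\end{proof}

The compact space in the next theorem is due to Stevo Todorčević \cite{T}.
The long James space $J(\om_1)$ consists of the continuous functions on $[0,\om_1]$ that vanish at $0$, normed by the square variation.
It has the Radon--Nikodým property \cite{E}.

\begin{theorem}\label{t:WLD}
There is a compact space $K$ of weight continuum such that $C(K)$ is WLD and fails the conditions of Theorem~\ref{t:normed}.
The spaces $C([0,\om_1])$ and $J(\om_1)$ fail these conditions as well.
\end{theorem}
\begin{proof}
We begin with the last two spaces.
For an increasing $m$-tuple $a$ of countable ordinals put $y_a=\sum_{i=1}^m\mathbf 1_{(a_i,\om_1]}$.
If the space satisfies the conditions, then for some $C$ it has $\Delta(r,Cr)$ for all $r>0$.
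Take $r=\sqrt{2m}$, transfer the codes to the tuples via $a\mapsto y_a$, and apply Lemma~\ref{l:inter}.
For $k<l$ the function $y_{a^k}-y_{a^l}$ is the indicator of a union of $m$ intervals, so its norm is at most $r$ in both spaces.
By (ii), $s$ is therefore an $r$-root.
But $\norm{y_{a^1}-y_b}\ge m$, so $m\le C\sqrt{2m}$, which fails for large $m$.

Now let $S\subset\om_1$ be stationary with a stationary complement.
Let $T$ be the tree of all bounded closed subsets of $\om_1$ contained in $S$, ordered by end-extension.
It has cardinality continuum, and it has no uncountable chain because $S$ contains no closed unbounded set.
Let $K\subset\{0,1\}^T$ be the compact space of all downward closed chains in $T$, and let $e_t\in C(K)$ be the indicator of $\{p\in K\setsep t\in p\}$.
Together with the constant $1$ these functions span an algebra separating points, so they are linearly dense.
Let $f\in C(K)^*$ and $\de>0$.
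The functions $e_t$ indexed by an antichain have disjoint supports, so the set $\{t\setsep|f(e_t)|>\de\}$ contains no infinite antichain.
Having no uncountable chain either, it is countable by the Dushnik--Miller theorem.
Thus $B_{C(K)^*}$ is a Corson compact, i.e.\ $C(K)$ is WLD.

Suppose that $C(K)$ has $\Delta(1,R)$ and fix $m>R$.
For a chain $a=(a_1<\dotsb<a_m)$ in $T$ put $y_a=\sum_{i=1}^me_{a_i}$, and transfer the codes to such chains.
Forcing with $T$ adds a chain $B\subset T$ of order type $\om_1$, and it adds no new countable sequences of elements of the ground model \cite{BHK}.
In the extension apply Lemma~\ref{l:inter} to the $m$-tuples from $B$.
The resulting $j$, $s$, $b$, and $(a^k)_k$ belong to the ground model, where (i) and (ii) still hold.
For a chain $t_1<\dotsb<t_l$ we have $\norm{\sum_ic_ie_{t_i}}=\max_k|c_1+\dotsb+c_k|$.
So the set $\{y_{a^k}\setsep k\in\N\}$ has diameter $1$ and $s$ is a $1$-root, while $\norm{y_{a^1}-y_b}=m>R$.
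This is a contradiction.
\end{proof}

In particular, none of these three spaces embeds uniformly or coarsely into $c_0(\Ga)$ or into a space with a norming M-basis.
For $C([0,\om_1])$ this strengthens the result of \cite{PHK} on $c_0(\Ga)$ and the linear result of \cite{RS} on norming M-bases.
The space $K$, ordered by inclusion, is a tree of height $\om_1$, and its topology is the coarse wedge topology.
Since $C(K)$ has no norming M-basis, \cite[Problem~5.16]{RS} has a negative answer.

Several questions are left open.
Theorem~\ref{t:normed} compares a normed linear space with its ball only for the targets considered here, and we have not settled the corresponding question for an arbitrary target \cite[Problem~31]{HJS}.
Next, the example of $C([0,\om_1])$ shows that scattered compacta of uncountable height admit more spaces than $Z(\ka)$ does.

\begin{problem}
Does every WLD space embed bi-Lipschitzly into $C(K)$ for some scattered compact $K$?
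\end{problem}

Finally, there is a countable metric space that does not embed with distortion less than $2$ into any Asplund space \cite{PS}.
So the infimum of the admissible constants in Theorem~\ref{t:main} lies between $2$ and $11$.

\begin{problem}
Does every WCG space of density $\ka$ embed into $Z(\ka)$ with distortion $2$?
\end{problem}

\begin{thebibliography}{FGMZ}
\bibitem[A]{A} I.~Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. \textbf{19} (1974).
\bibitem[AB]{AB} S.~A. Argyros and Y.~Benyamini, \emph{Universal WCG Banach spaces and universal Eberlein compacts}, Israel J. Math. \textbf{58} (1987).
\bibitem[As]{As} P.~Assouad, \emph{Remarques sur un article de Israel Aharoni sur les prolongements lipschitziens dans $c_0$}, Israel J. Math. \textbf{31} (1978).
\bibitem[AKR]{AKR} C.~Avart, P.~Komjáth, and V.~Rödl, \emph{Note on the point character of $\ell_1$-spaces}, Israel J. Math. (2013).
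\bibitem[BHK]{BHK} J.~E. Baumgartner, L.~A. Harrington, and E.~M. Kleinberg, \emph{Adding a closed unbounded set}, J. Symbolic Logic \textbf{41} (1976).
\bibitem[DGZ]{DGZ} R.~Deville, G.~Godefroy, and V.~Zizler, \emph{The three space problem for smooth partitions of unity and $C(K)$-spaces}, Math. Ann. \textbf{288} (1990).
\bibitem[E]{E} G.~A. Edgar, \emph{A long James space}, Measure Theory, Oberwolfach 1979, Lecture Notes in Math. 794, Springer, 1980.
\bibitem[FGMZ]{FGMZ} M.~Fabian, G.~Godefroy, V.~Montesinos, and V.~Zizler, \emph{Inner characterizations of weakly compactly generated Banach spaces and their relatives}, J. Math. Anal. Appl. \textbf{297} (2004).
\bibitem[H]{H} P.~Hájek, \emph{Hilbert generated Banach spaces need not have a norming Markushevich basis}, Adv. Math. \textbf{351} (2019).
\bibitem[HJS]{HJS} P.~Hájek, M.~Johanis, and Th.~Schlumprecht, \emph{Remarks on the point character of Banach spaces and non-linear embeddings into $c_0(\Ga)$}, arXiv preprint, January 2024.
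\bibitem[Ka]{Ka} N.~J. Kalton, \emph{Lipschitz and uniform embeddings into $\ell_\infty$}, Fund. Math. \textbf{212} (2011).
\bibitem[Ku]{Ku} K.~Kuratowski, \emph{Sur une caractérisation des alephs}, Fund. Math. \textbf{38} (1951).
\bibitem[P]{P} J.~Pelant, \emph{Embeddings into $c_0$}, Topology Appl. \textbf{57} (1994).
\bibitem[PHK]{PHK} J.~Pelant, P.~Holický, and O.~F.~K. Kalenda, \emph{$C(K)$ spaces which cannot be uniformly embedded into $c_0(\Ga)$}, Fund. Math. \textbf{192} (2006).
\bibitem[PR]{PR} J.~Pelant and V.~Rödl, \emph{On coverings of infinite-dimensional metric spaces}, Discrete Math. \textbf{108} (1992).
\bibitem[PS]{PS} A.~Procházka and L.~Sánchez-González, \emph{Low distortion embeddings into Asplund Banach spaces}, arXiv preprint, 2013.
\bibitem[RS]{RS} T.~Russo and J.~Somaglia, \emph{Banach spaces of continuous functions without norming Markushevich bases}, arXiv:2305.11737.
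\bibitem[S]{S} A.~Swift, \emph{On coarse Lipschitz embeddability into $c_0(\ka)$}, Fund. Math. \textbf{241} (2018).
\bibitem[T]{T} S.~Todorčević, \emph{Trees and linearly ordered sets}, Handbook of Set-Theoretic Topology, North-Holland, 1984.
\end{thebibliography}
\end{document}
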